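\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conn}{\leftrightarrow}
\newcommand{\TV}[1]{\left\lVert#1\right\rVert_{\mathrm{TV}}}
\newcommand{\AddEdge}{\mbox{\textsc{AddEdge}}}
\newcommand{\Sample}{\mbox{\textsc{Sample}}}

\title{A Short Proof of Sampling in Uniqueness for the Potts and
Random-Cluster Models on Random Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanca, Galanis, Goldberg, \v{S}tefankovi\v{c}, Vigoda and Yang proved that the
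Potts and random-cluster models on a random $\Delta$-regular graph can be sampled
in polynomial time, with polynomially small error, in the uniqueness regime of the
regular tree. We give one short, elementary proof of all their sampling theorems,
for the same parameters and with the same error guarantee.

The main saving is in the antiferromagnetic case, where the original algorithm
repeatedly resamples large two-coloured classes by a correlation decay method. We
view the model instead as a proper colouring of a random subgraph, as in the
Wang--Swendsen--Koteck\'y algorithm. An edge can then be inserted with a single
Kempe change, no Ising sampler is needed, and the running time is $O(n^2)$.

In this form the antiferromagnetic and random-cluster models have a common analysis.
Inserting an edge is exact unless its endpoints are already joined by an ``active''
path, and the chain rule shows that long paths are rarely active.
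\end{abstract}

\section{Introduction}

Random regular graphs are a natural place to test whether a phase transition on the
infinite tree governs the cost of sampling on finite graphs. This paper concerns
that question for the Potts model.

Fix an integer $q\geq 3$ and a real $B>0$, and write $[q]=\{1,\hdots,q\}$. The Potts
distribution on a graph $G=(V,E)$ gives each $\sigma:V\to[q]$ the probability
\[\mu_G(\sigma)\propto B^{m(\sigma)},\]
where $m(\sigma)$ counts the edges whose endpoints have equal colours. The model is
\emph{ferromagnetic} if $B>1$ and \emph{antiferromagnetic} if $B<1$. It is in the
\emph{uniqueness regime} if, on the regular tree, no choice of distant colours can
bias the colour of the root.

Blanca, Galanis, Goldberg, \v{S}tefankovi\v{c}, Vigoda and Yang~\cite{BGGSVY} gave
polynomial-time samplers on random $\Delta$-regular graphs in this regime, for all
$q,\Delta\geq 3$, and also for the random-cluster model. Stronger results have
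since been obtained on the ferromagnetic side, by more involved arguments. Rapid
mixing in uniqueness is due to Blanca and Gheissari~\cite{BG} for the
random-cluster dynamics, and to Blanca, Gheissari, Park and Zhang~\cite{BGPZ} for
the Potts Glauber dynamics. On the antiferromagnetic side, Efthymiou~\cite{Esym}
treats sparse Erd\H{o}s--R\'enyi graphs, using contiguity with a planted model, and
Chen and Liu~\cite{CL} treat graphs of girth at least five and large degree. To our
knowledge, the proof in~\cite{BGGSVY} has remained the only one that covers
antiferromagnetic sampling on random regular graphs for all $q$ and $\Delta$.

In this paper we reprove the three sampling results of~\cite{BGGSVY} by a single
argument. The statements are theirs, apart from the running time in the
antiferromagnetic case, which we reduce from $n^{c(q,B,\Delta)}$ to $O(n^2)$. We use
no lemma of~\cite{BGGSVY}. The only facts taken without proof are three textbook
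ones: the two parts of Lemma~\ref{lem:standard}, and the transfer from the
configuration model to simple graphs.

\begin{remark}
As in~\cite{BGGSVY}, the graphs on which the guarantee is proved can be recognised
in polynomial time. They are those satisfying Lemma~\ref{lem:graph}, whose
conditions involve only connected subgraphs with $O(\log n)$ edges.
\end{remark}

Several ingredients come from earlier work. Sampling by inserting edges and making
Kempe changes is Efthymiou's method for proper colourings~\cite{E12,E16}. From
\cite{BGGSVY} we keep the random-cluster algorithm and the outline of the analysis,
in which uniqueness is applied along paths and errors are charged to cycles. Our
representation of the antiferromagnet is the one behind the cluster algorithm of
Wang, Swendsen and Koteck\'y~\cite{WSK}, and the resulting update is essentially the
randomised two-colour switch of~\cite{Esym}. Comparisons with the wired tree during
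an exploration appear in~\cite{BG}; see also~\cite{BGPZ}. Our contribution is the
short joint analysis outlined in Section~\ref{sec:approach}.

We make no claim beyond uniqueness. For that range, see~\cite{GGS,GS} on sampling
in the ferromagnetic case and~\cite{CWZ} on approximate counting in the
antiferromagnetic case.

\section{Definitions and Main Results}

Throughout, $\Delta\geq 3$ is a fixed integer, $d:=\Delta-1$, and logarithms without
a base are natural. Asymptotics are as $n\to\infty$ with $\Delta n$ even, and
implicit constants may depend on $\Delta$ and the parameters of the model.

\subsection{The random-cluster model}

Let $p\in[0,1)$ and $q\geq 1$ be real. The random-cluster distribution on $G=(V,E)$
gives each set $S\subseteq E$ of \emph{open} edges the probability
\[\varphi_G(S)\propto p^{|S|}(1-p)^{|E\setminus S|}q^{k(S)},\]
where $k(S)$ counts the components of $(V,S)$. An event is \emph{increasing} if it
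is preserved by opening edges.

\begin{lemma}[{see \cite[Chapters 1, 3 and 4]{Grimmett}}]\label{lem:standard}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item (Edwards--Sokal coupling.) Let $q\geq 2$ be an integer and $B=1/(1-p)$. If
$S\sim\varphi_G$ and the components of $(V,S)$ receive independent uniform colours,
then the resulting assignment has law $\mu_G$.
\item (Monotonicity.) Let $q\geq 1$. The probability of an increasing event on the
edges of $G$ does not decrease when vertices of $G$ are identified, or when further
vertices and edges are added to $G$.
\end{enumerate}
\end{lemma}

\subsection{Uniqueness on the tree}

Let $T_h$ be the complete $d$-ary tree of height $h$, with root $\rho$ and set of
leaves $\partial T_h$.

\begin{definition}\label{def:uniq}
The Potts model is in the \emph{uniqueness regime} if $\beta_h\to0$ as
$h\to\infty$, where
\[\beta_h:=\max_{c\in[q]}\ \max_{\tau:\partial T_h\to[q]}
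\Big|\mu_{T_h}(\sigma_\rho=c\mid\sigma_{\partial T_h}=\tau)-\frac1q\Big|.\]
\end{definition}

For real $q\geq1$, the threshold of H\"aggstr\"om~\cite{Haggstrom} for the
random-cluster model is
\begin{equation}\label{eq:pc}
p_c(q,\Delta):=1-\frac{1}{1+\inf_{z>1}f(z)},\quad\mbox{where }
f(z):=\frac{(z-1)(z^d+q-1)}{z^d-z}.
\end{equation}
The antiferromagnetic threshold was recently determined by Wu, Xu and
Yang~\cite{WXY}. We do not need their result, since we work directly from
Definition~\ref{def:uniq}.

\subsection{Sampling from the random-cluster and ferromagnetic Potts models}

In the statements below, $G$ is a uniformly random simple $\Delta$-regular graph on
$n$ vertices.\footnote{Running times count arithmetic operations and biased coin
flips at unit cost. The algorithms make $O(n)$ random choices, so making each with
error $O(n^{-2})$ changes the output law by only $O(1/n)$.}

\begin{theorem}\label{thm:rc}
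Let $\Delta\geq3$, $q\geq1$ and $p<p_c(q,\Delta)$. There are a constant $\delta>0$
and an $O(n^2)$-time algorithm such that, with probability $1-o(1)$ over $G$, the
law $\nu$ of the output on input $G$ satisfies $\TV{\nu-\varphi_G}=O(n^{-\delta})$.
\end{theorem}

\begin{corollary}\label{cor:ferro}
Let $\Delta,q\geq3$ be integers and let $B>1$ be in the uniqueness regime. There
are a constant $\delta>0$ and an $O(n^2)$-time algorithm such that, with
probability $1-o(1)$ over $G$, the law $\nu$ of the output on input $G$ satisfies
$\TV{\nu-\mu_G}=O(n^{-\delta})$.
\end{corollary}

\subsection{Sampling from the antiferromagnetic Potts model}

\begin{theorem}\label{thm:af}
Let $\Delta,q\geq3$ be integers and let $B\in(0,1)$ be in the uniqueness regime,
with $B\neq(\Delta-q)/\Delta$. There are a constant $\delta>0$ and an $O(n^2)$-time
algorithm such that, with probability $1-o(1)$ over $G$, the law $\nu$ of the output
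on input $G$ satisfies $\TV{\nu-\mu_G}=O(n^{-\delta})$.
\end{theorem}

The critical value $B=(\Delta-q)/\Delta$ is excluded in~\cite{BGGSVY} as well.

\section{Proof Approach}\label{sec:approach}

\begin{definition}
A cycle in an $n$-vertex graph is \emph{short} if its length is at most
$r:=\frac15\log_\Delta n$.
\end{definition}

The algorithm samples exactly on the short cycles and then inserts the other edges
one at a time. In the antiferromagnetic case, the difficulty arises when the
endpoints $u,v$ of the new edge have the same colour. For proper colourings one
would make a \emph{Kempe change}, swapping two colours on the two-coloured component
of $v$. In the Potts model such components can have linear size even in uniqueness.
For this reason, \cite{BGGSVY} resamples a whole two-coloured class from the Ising
model. This requires a bound on the growth of these classes, an Ising sampler built
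on self-avoiding walk trees, and an estimate of Ising correlations.

All three can be avoided by keeping, together with $\sigma$, a random set $S$ that
contains each non-monochromatic edge with probability $1-B$. Then $\sigma$ is a
proper colouring of $(V,S)$, and Kempe changes \emph{in $(V,S)$} preserve the weight
exactly. On a tree, a two-coloured component of $(V,S)$ extends along a given edge
with probability $\theta=(1-B)/(B+q-1)$, and uniqueness forces $d\theta<1$ away from
the critical value. So these components are subcritical, like the open clusters of
the random-cluster model.

Call a path \emph{active} if it is open and, in the antiferromagnetic case,
two-coloured. The analysis of both models consists of three steps.
\begin{enumerate}
\item Unless an active path joins $u$ and $v$, the output probabilities of an
insertion are exactly proportional to the target weights. This bounds the error
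without an estimate of the ratio of partition functions.
\item All but $O(1)$ edges of a path of logarithmic length lead into a tree of large
constant height. By uniqueness, each such edge keeps the path active with
conditional probability at most a constant $\kappa<1/d$. This replaces the two
separate analyses in~\cite{BGGSVY} of paths with trees attached.
\item There are roughly $d^\ell$ cycles of length $\ell$, so the total error is
roughly $\sum_{\ell>r}(d\kappa)^\ell$.
\end{enumerate}

\subsection{Organisation}

Section~\ref{sec:graphs} contains the one lemma that we need about random graphs.
Section~\ref{sec:alg} gives the algorithm and proves Theorems~\ref{thm:rc}
and~\ref{thm:af}, assuming the path estimate of Lemma~\ref{lem:path}.
Section~\ref{sec:trees} proves that estimate and deduces
Corollary~\ref{cor:ferro}.

\section{Properties of random regular graphs}\label{sec:graphs}

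The \emph{cycle rank} of a connected graph is the number of its edges outside a
spanning tree. The following facts are standard first-moment estimates.

\begin{lemma}\label{lem:graph}
For every constant $M>0$ there is an integer $s$ such that, with probability
$1-o(1)$, a random $\Delta$-regular graph on $n$ vertices has the following
properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:disj} Distinct short cycles are vertex-disjoint.
\item\label{it:rank} Every connected subgraph with at most $M\log n$ edges has cycle
rank at most $s$.
\item\label{it:count} For every $\ell\leq M\log n$, there are at most
$d^\ell\log^2n$ cycles of length $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex $\Delta$ points and pair the $\Delta n$ points uniformly at random.
The resulting multigraph is simple with probability bounded away from $0$, and is
then uniform \cite[Chapter 9]{JLR}. So it suffices to work in this model.

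Let $1\leq k=O(\log n)$. A connected subgraph with between $1$ and $k$ edges is
traced out by some walk of $2k$ steps. A walk is specified by its starting vertex
and by which of the $\Delta$ points it leaves through at each step, so there are
$n\Delta^{2k}$ specifications. Fix one, and reveal pairs only as the walk needs
them. The cycle rank of the traced subgraph is the number of steps that reveal a new
pair and arrive at a vertex already visited. Given the past, each step does this
with probability at most $2k\Delta/(\Delta n-4k)\leq 4k/n$. A union bound over the
specifications, and over the choices of $s$ steps, gives
\begin{equation}\label{eq:rank}
\Pr(\mbox{some connected subgraph with at most $k$ edges has cycle rank}\geq s)
\leq n\Delta^{2k}(8k^2/n)^s.
\end{equation}
Two short cycles that meet form a connected subgraph with at most $2r$ edges and
cycle rank at least $2$. For $k=\lfloor 2r\rfloor$ and $s=2$, the bound
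\eqref{eq:rank} is $O(n^{-1/5}\log^4n)$, which gives \ref{it:disj}. Taking
$k=\lfloor M\log n\rfloor$ and $s>1+2M\log\Delta$ gives \ref{it:rank}.

For $3\leq\ell\leq M\log n$ and large $n$, the expected number of cycles of length
$\ell$ is at most $\frac{1}{2\ell}(n\Delta d)^\ell(\Delta n-2\ell)^{-\ell}\leq
d^\ell$. By Markov's inequality, \ref{it:count} fails with probability at most
$M/\log n$.
\end{proof}

\section{Algorithm for the two models}\label{sec:alg}

\subsection{A common representation}

We write (RC) for the setting of Theorem~\ref{thm:rc}, where we may assume $p>0$,
and (AF) for the setting of Theorem~\ref{thm:af}. On a graph $H=(V,E)$, we define
\emph{configurations} $x$, their weights $w_H(x)$, and two constants
$\theta,t\in(0,1)$ as follows.
\begin{description}
\item[(RC)] Put $B:=1/(1-p)$. A configuration is a set $x=S\subseteq E$, and
\[w_H(x):=p^{|S|}(1-p)^{|E\setminus S|}q^{k(S)},\qquad
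\theta:=\frac{p}{p+q(1-p)},\qquad t:=\theta.\]
\item[(AF)] Put $p:=1-B$. A configuration is a pair $x=(S,\sigma)$, where
$S\subseteq E$ and $\sigma:V\to[q]$ is a proper colouring of $(V,S)$, and
\[w_H(x):=p^{|S|}(1-p)^{|E\setminus S|},\qquad
\theta:=\frac{p}{q-p},\qquad t:=(q-1)\theta.\]
\end{description}
In both cases $\theta=|B-1|/(B+q-1)$. Let $\psi_H$ be the probability distribution
proportional to $w_H$. In case (RC) it is $\varphi_H$.

In case (AF), fix $\sigma$ and sum over $S$. A monochromatic edge must be closed and
contributes the factor $1-p=B$, while any other edge contributes $p+(1-p)=1$. This
gives the following.

\begin{observation}\label{obs:af}
In case (AF), if $(S,\sigma)\sim\psi_H$ then $\sigma\sim\mu_H$. Given $\sigma$, the
non-monochromatic edges are open independently with probability $p$.
\end{observation}

So in both cases it suffices to sample from $\psi_G$.

\begin{definition}
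A path is \emph{active} in a configuration if all its edges are open and, in case
(AF), its vertices use at most two colours. We write $u\conn v$ if an active path
joins $u$ and $v$.
\end{definition}

In case (AF), a \emph{$\{c,c'\}$-component} is a component of the subgraph of
$(V,S)$ induced by the vertices coloured $c$ or $c'$. Swapping $c$ and $c'$ on such
a component gives a configuration with the same weight and the same
$\{c,c'\}$-components.

\subsection{The algorithm}

The algorithm is given in Figure~\ref{fig:alg}. If $x$ is a configuration on $H$ and
$e$ is a new edge, we also write $x$ for its extension to $H+e$ with $e$ closed, and
$x+e$ for its extension with $e$ open. In case (AF), $x+e$ is a configuration only
if the endpoints of $e$ have different colours.

\begin{figure}[ht]
\begin{mdframed}
\textbf{Algorithm} $\Sample(G)$
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item If two short cycles of $G$ meet, return \textsc{Fail}.
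\item Let $G_0$ be the spanning subgraph formed by the edges on short cycles. Draw
$x\sim\psi_{G_0}$.
\item For each remaining edge $e$ of $G$ in turn, replace $x$ by $\AddEdge(x,e)$.
\item Return $S$ in case (RC), and $\sigma$ in case (AF).
\end{enumerate}
\medskip
\noindent\textbf{Subroutine} $\AddEdge(x,e)$, where $e=\{u,v\}$
\begin{enumerate}[itemsep=1pt,topsep=3pt]
\item With probability $1-t$, return $x$.
\item In case (RC), and in case (AF) with $\sigma_u\neq\sigma_v$, return $x+e$.
\item Otherwise let $c=\sigma_u=\sigma_v$, choose $c'\in[q]\setminus\{c\}$
uniformly, and let $K$ be the $\{c,c'\}$-component of $v$. If $u\in K$, return $x$.
If not, swap $c$ and $c'$ on $K$, open $e$, and return the result.
\end{enumerate}
\end{mdframed}
\caption{The sampling algorithm for both models.}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:edge}
Let $u,v$ be distinct non-adjacent vertices of a graph $H$, and let $e=\{u,v\}$. Let
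$\nu$ be the law of $\AddEdge(x,e)$ when $x\sim\psi_H$. Then
\[\TV{\nu-\psi_{H+e}}\leq\frac{\psi_H(u\conn v)}{1-p}.\]
\end{lemma}

\begin{proof}
Let $D$ be the set of configurations on $H+e$ whose restriction to $H$ satisfies
$u\conn v$. We first show that $\nu$ is proportional to $w_{H+e}$ outside $D$. Fix a
configuration $x$ on $H$ with $u\not\conn v$. Then
\[\nu(x)=(1-t)\psi_H(x),\qquad w_{H+e}(x)=(1-p)w_H(x).\]
In case (RC), opening $e$ merges two components, so
\[\nu(x+e)=t\,\psi_H(x),\qquad w_{H+e}(x+e)=\tfrac pq\,w_H(x),\]
and indeed $t/(1-t)=p/(q(1-p))$.

In case (AF), suppose that $u$ and $v$ have colours $c\neq c'$ in $x$. The
$\{c,c'\}$-component of $v$ does not contain $u$; let $x'$ be obtained by swapping
the two colours on it. The output $x+e$ arises from exactly two inputs: from $x$
with probability $t$, and from $x'$ with probability $t/(q-1)$. These inputs have
equal weights, so
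\[\nu(x+e)=q\theta\,\psi_H(x),\qquad w_{H+e}(x+e)=p\,w_H(x),\]
and indeed $q\theta/(1-t)=p/(1-p)$.

Thus $\nu$ and $\psi_{H+e}$ are proportional outside $D$. One of them is therefore
pointwise the smaller there, and so
\[\TV{\nu-\psi_{H+e}}=1-\sum_y\min\{\nu(y),\psi_{H+e}(y)\}
\leq\max\{\nu(D),\psi_{H+e}(D)\}.\]
A swap leaves $u$ and $v$ with colours $c,c'$ and in different
$\{c,c'\}$-components, so it never produces an output in $D$. Without a swap, the
output restricts to the input. Hence $\nu(D)\leq\psi_H(u\conn v)$. Finally, the
extensions to $H+e$ of any configuration $x$ have total weight between
$(1-p)w_H(x)$ and $w_H(x)$. Hence $\psi_{H+e}(D)\leq\psi_H(u\conn v)/(1-p)$.
\end{proof}

\subsection{Summing the errors: proof of Theorems~\ref{thm:rc} and~\ref{thm:af}}

Uniqueness enters only through the next lemma, which is proved in
Section~\ref{sec:paths}.

\begin{lemma}\label{lem:path}
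In both cases there are a constant $\kappa\in(0,1/d)$ and an integer $h\geq1$ with
the following property. Let $P$ be a path with $\ell\geq1$ edges in a graph $H$ of
maximum degree at most $\Delta$. Let $N$ be the connected subgraph formed by the
edges of $H$ that have an endpoint within distance $h$ of $P$. If $N$ has cycle rank
at most $s$, then
\[\psi_H(P\mbox{ is active})\leq C\kappa^\ell,\quad\mbox{where }
C:=\kappa^{-1-2s\Delta^{h+1}}.\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:rc} and~\ref{thm:af}]
Take $\kappa,h$ from Lemma~\ref{lem:path}, and let $L=O(\log n)$ be the least
integer with $(d\kappa)^L\leq n^{-2}$. Choose a constant $M$ such that
$(L+1)\Delta^{h+2}\leq M\log n$ for large $n$, and let $G$ satisfy
Lemma~\ref{lem:graph} for this $M$. By \ref{it:disj}, the algorithm does not fail.
For a path with $\ell\leq L$ edges, $N$ has at most $(L+1)\Delta^{h+2}$ edges. So by
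\ref{it:rank}, the bound $C\kappa^\ell$ holds for every such path in every subgraph
$H$ of $G$, with one constant $C$.

Let $e_j=\{u_j,v_j\}$, for $j=1,\hdots,J$, be the inserted edges in order, and put
$G_j=G_{j-1}+e_j$. Applying the same random map to two distributions cannot increase
their total variation distance. By Lemma~\ref{lem:edge} and the triangle inequality,
the law of the final configuration is therefore within distance
\[\frac1{1-p}\sum_{j=1}^J\psi_{G_{j-1}}(u_j\conn v_j)\]
of $\psi_G$. If $u_j\conn v_j$ in $G_{j-1}$, then one of the following holds.
\begin{itemize}
\item Some active path with exactly $L$ edges starts at $u_j$. There are at most
$\Delta d^{L-1}$ candidates.
\item Some active path forms, together with $e_j$, a cycle of length $\ell\leq L$.
Here $\ell>r$, since $e_j$ is on no short cycle. Each cycle of $G$ can occur in this
way for only one $j$, namely when its last edge is inserted.
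\end{itemize}
Using \ref{it:count} and $J\leq\Delta n/2$, we obtain
\[\sum_{j=1}^J\psi_{G_{j-1}}(u_j\conn v_j)
\leq J\Delta d^{L-1}C\kappa^L+\sum_{r<\ell\leq L}C\kappa^{\ell-1}d^\ell\log^2n
=O\big(n^{-1}+(d\kappa)^r\log^2n\big).\]
This is $O(n^{-\delta})$ for
$\delta:=\min\big\{1,\tfrac1{10}\log_\Delta\tfrac{1}{d\kappa}\big\}>0$. In case
(AF), Observation~\ref{obs:af} transfers the bound to $\sigma$ and $\mu_G$.

It remains to bound the running time. Testing whether an edge is on a short cycle
takes one breadth-first search, and each call of $\AddEdge$ takes at most one. These
cost $O(n^2)$ in total. The components of $G_0$ are isolated vertices and short
cycles, and they are independent under $\psi_{G_0}$. In case (RC), we sample on each
cycle by listing its at most $2^r\leq n^{1/5}$ configurations. In case (AF), we draw
$\sigma$ on each cycle by dynamic programming and then draw $S$ using
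Observation~\ref{obs:af}. This also takes time $O(n^2)$.
\end{proof}

\section{Analysing the models on tree-like graphs}\label{sec:trees}

\subsection{The recursion on the tree}

In case (RC), let $\alpha_h$ be the probability that an open path joins $\rho$ to a
leaf in the \emph{wired} tree, that is, in $T_h$ with all its leaves identified. The
facts in this subsection are known (see~\cite{Haggstrom,GSV}). We include their
proofs, which all come from the sequence
\[y_1=B^d,\qquad y_{h+1}=g(y_h)^d,\qquad\mbox{where }
g(y):=\frac{By+q-1}{y+B+q-2}.\]
Note that $g(1)=1$ and $|g'(1)|=\theta$. If $B>1$, then $g$ is increasing and less
than $B$ on $[1,\infty)$, so $y_h$ decreases to the largest fixed point of
$y\mapsto g(y)^d$ in $[1,\infty)$. For $z>1$, the equation $g(z^d)=z$ rearranges to
$B-1=f(z)$, with $f$ as in~\eqref{eq:pc}. Hence, for $B>1$,
\begin{equation}\label{eq:fixed}
y_h\to1\quad\Longleftrightarrow\quad B-1\neq f(z)\mbox{ for all }z>1.
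\end{equation}
For the Potts model on $T_h$ with all leaves coloured $1$, summing over the colours
of the children shows that $y_h$ is the ratio of the probabilities of
$\sigma_\rho=1$ and $\sigma_\rho=2$. So Potts uniqueness implies $y_h\to1$.

\begin{lemma}\label{lem:tree}
In both cases, $\theta<1/d$. In case (RC), $\alpha_h\to0$ as $h\to\infty$.
\end{lemma}

\begin{proof}
In case (AF), we have $y_h\to1$. Also $y_h\neq1$ for every $h$, because $y_1\neq1$
and $g$ is injective. The ratio $|y_{h+1}-1|/|y_h-1|$ tends to $d\theta$, so
$d\theta\leq1$. Equality would mean $B=(\Delta-q)/\Delta$, which is excluded.

In case (RC), the hypothesis $p<p_c(q,\Delta)$ says that $B-1<\inf_{z>1}f(z)$. Since
$f(z)\to q/(d-1)$ as $z\downarrow1$, we get $B-1<q/(d-1)$, which is equivalent to
$d\theta<1$. Moreover, $y_h\to1$ by~\eqref{eq:fixed}.

Up to a constant factor, the weight of $S$ in the wired tree is
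$(B-1)^{|S|}q^{k'(S)}$, where $k'(S)$ counts the components containing no leaf. Let
$X_h$ and $qY_h$ be the total weights of the sets $S$ in which $\rho$ is, and is
not, joined to a leaf. Thus $X_0=1$ and $Y_0=0$. In $T_{h+1}$, a child of the root
contributes $X_h+qY_h$ if its edge to the root is closed. If that edge is open, the
child contributes $(B-1)X_h$ or $(B-1)Y_h$, according to whether or not its own
subtree joins it to a leaf. Therefore
\[Y_{h+1}=\big(X_h+(B+q-1)Y_h\big)^d,\qquad
X_{h+1}+Y_{h+1}=\big(BX_h+(B+q-1)Y_h\big)^d.\]
By induction, $1+X_h/Y_h=y_h$ for $h\geq1$. Hence
$\alpha_h\leq X_h/Y_h=y_h-1\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ferro}]
As $z\downarrow1$,
\[f(z)=\frac{q}{d-1}\Big(1-d\big(\tfrac12-\tfrac1q\big)(z-1)
+O\big((z-1)^2\big)\Big),\]
and $f(z)\to\infty$ as $z\to\infty$. Since $q>2$, the continuous function $f$
attains its infimum on $(1,\infty)$, and it takes every larger value too. Uniqueness
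gives $y_h\to1$, so \eqref{eq:fixed} forces $B-1<\inf_{z>1}f(z)$. That is,
$p:=1-1/B$ satisfies $p<p_c(q,\Delta)$. Now apply Theorem~\ref{thm:rc} and
Lemma~\ref{lem:standard}(a).
\end{proof}

\subsection{Active paths: proof of Lemma~\ref{lem:path}}\label{sec:paths}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Using Lemma~\ref{lem:tree}, fix $\kappa\in(\theta,1/d)$. Then fix $h\geq1$ so large
that
\begin{equation}\label{eq:h}
(1+q\alpha_h)\theta\leq\kappa\ \mbox{ in case (RC)},\qquad
0<\frac{p(1/q+\beta_h)}{1-p(1/q+\beta_h)}\leq\kappa\ \mbox{ in case (AF)}.
\end{equation}
This is possible because both expressions tend to $\theta$.

Let $v_0,\hdots,v_\ell$ be the vertices of $P$, let $e_i=\{v_{i-1},v_i\}$, and let
$A_i$ be the event that the subpath $v_0,\hdots,v_i$ is active. Let $F_i$ be the
subgraph of $H-e_i$ induced by the vertices within distance $h$ of $v_i$ in $H-e_i$.
Call $i$ \emph{good} if $i\geq2$ and $F_i$ is a tree containing none of
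$v_0,\hdots,v_{i-1}$.

Almost every index is good. Indeed, extend $P$ to a spanning tree $N_0$ of $N$. At
most $s$ edges of $N$ lie outside $N_0$, and at most $2s\Delta^{h+1}$ vertices are
within distance $h$ of their endpoints. If $v_i$ is not one of these vertices, then
$F_i$ is a connected subgraph of $N_0-e_i$ containing $v_i$. It is therefore a tree,
and it avoids $v_0,\hdots,v_{i-1}$, which lie in the other component of $N_0-e_i$.
So at least $\ell-1-2s\Delta^{h+1}$ indices are good. By the chain rule, it remains
to prove that
\begin{equation}\label{eq:step}
\psi_H(A_i\mid A_{i-1})\leq\kappa\quad\mbox{for every good }i.
\end{equation}
Fix a good $i$ and root $F_i$ at $v_i$. Every vertex of $F_i$ has at most $d$
children, so we may regard $F_i$ as a subtree of $T_h$ with $v_i=\rho$. In $H-e_i$,
only its vertices at depth $h$ can have neighbours outside $F_i$.

\medskip\noindent\textbf{Case (RC).}
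Let $a:=\varphi_{H-e_i}(v_{i-1}\conn v_i\mid A_{i-1})$. Given $A_{i-1}$, the odds
under $\varphi_H$ that $e_i$ is open are
\[\frac{pa+(p/q)(1-a)}{1-p}=\big(1+(q-1)a\big)\frac{\theta}{1-\theta}.\]
Hence $\varphi_H(A_i\mid A_{i-1})\leq(1+qa)\theta$. To bound $a$, condition
$\varphi_{H-e_i}$ on the states of all edges outside $F_i$, which include
$e_1,\hdots,e_{i-1}$. What remains is the random-cluster distribution on $F_i$, with
some groups of vertices at depth $h$ identified. For $v_{i-1}\conn v_i$ to hold, an
open path in $F_i$ must join the root to depth $h$. Adding the rest of $T_h$ and
identifying all its leaves can only make this more likely, by
Lemma~\ref{lem:standard}(b). So $a\leq\alpha_h$, and \eqref{eq:step} follows
from~\eqref{eq:h}.

\medskip\noindent\textbf{Case (AF).}
Condition on $A_{i-1}$ and on the colours of all vertices other than those at depth
less than $h$ in $F_i$. In particular, this fixes the distinct colours $c$ and $c'$
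of $v_{i-2}$ and $v_{i-1}$. The event $A_i$ occurs exactly when $\sigma_{v_i}=c$ and
$e_i$ is open. By Observation~\ref{obs:af}, the fact that $e_1,\hdots,e_{i-1}$ are
open carries no further information about $\sigma$ or about $e_i$.

Let $\lambda$ be the law of the root colour in the Potts model on $F_i$, with the
given colours at depth $h$. The edge $e_i$ multiplies the weight of the root colour
$c'$ by $B=1-p$. So the conditional probability of $A_i$ equals
\[\frac{p\,\lambda(c)}{1-p\,\lambda(c')}.\]
Attaching a new vertex of degree one and summing over its colour multiplies every
Potts weight by the same factor $B+q-1$. Hence $\lambda$ is also the law of the root
colour in $T_h$ when only the leaves belonging to $F_i$ are fixed. Averaging over
the other leaves shows that $\lambda(c),\lambda(c')\leq1/q+\beta_h$. Now
\eqref{eq:step} follows from~\eqref{eq:h}.
\end{proof}

\begin{thebibliography}{99}

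\bibitem{BGGSVY}
A.~Blanca, A.~Galanis, L.~A. Goldberg, D.~\v{S}tefankovi\v{c}, E.~Vigoda, and
K.~Yang. Sampling in uniqueness from the Potts and random-cluster models on random
regular graphs. \emph{SIAM J. Discrete Math.}, 34(1), 2020. arXiv:1804.08111.

\bibitem{BG}
A.~Blanca and R.~Gheissari. Random-cluster dynamics on random regular graphs in tree
uniqueness. \emph{Comm. Math. Phys.}, 386, 2021. arXiv:2008.02264.

\bibitem{BGPZ}
A.~Blanca, R.~Gheissari, H.~Park, and X.~Zhang. Rapid mixing of Potts Glauber
dynamics throughout uniqueness. arXiv:2610.42059, 2026.

\bibitem{CL}
X.~Chen and K.~Liu. A spectral local-to-global principle for spin systems on graphs
with girth at least five. arXiv:2608.25491, 2026.

\bibitem{CWZ}
Z.~Chen, C.~Wang, and X.~Zhang. Zero-freeness for random regular graphs up to the
replica symmetry breaking threshold. arXiv:2610.40510, 2026.

\bibitem{E12}
C.~Efthymiou. A simple algorithm for random colouring $G(n,d/n)$ using
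$(2+\epsilon)d$ colours. In \emph{Proceedings of SODA}, 2012.

\bibitem{E16}
C.~Efthymiou. A simple algorithm for sampling colorings of $G(n,d/n)$ up to the
Gibbs uniqueness threshold. \emph{SIAM J. Comput.}, 45(6), 2016.

\bibitem{Esym}
C.~Efthymiou. On sampling symmetric Gibbs distributions on sparse random graphs and
hypergraphs. arXiv:2007.07145, 2020.

\bibitem{GGS}
A.~Galanis, L.~A. Goldberg, and P.~Smolarova. Planting and MCMC sampling from the
Potts model. In \emph{Proceedings of STACS}, 2026.

\bibitem{GS}
A.~Galanis and D.~\v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium
disagreements. arXiv:2611.08416, 2026.

\bibitem{GSV}
A.~Galanis, D.~\v{S}tefankovi\v{c}, and E.~Vigoda. Inapproximability for
antiferromagnetic spin systems in the tree nonuniqueness region. \emph{J. ACM},
62(6), 2015.

\bibitem{Grimmett}
G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

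\bibitem{Haggstrom}
O.~H\"aggstr\"om. The random-cluster model on a homogeneous tree.
\emph{Probab. Theory Related Fields}, 104, 1996.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{WSK}
J.-S. Wang, R.~H. Swendsen, and R.~Koteck\'y. Antiferromagnetic Potts models.
\emph{Phys. Rev. Lett.}, 63, 1989.

\bibitem{WXY}
W.~Wu, Y.~Xu, and K.~Yang. The sharp uniqueness threshold for the antiferromagnetic
Potts model on regular trees. arXiv:2611.32635, 2026.

\end{thebibliography}

\end{document}
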